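\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\T}{\mathsf{T}}
\newcommand{\An}{\mathsf{An}}
\newcommand{\PRT}{\mathsf{PRT}}
\newcommand{\FCat}[1]{\mathsf{FCat}^{(#1)}}
\newcommand{\Motz}{\mathsf{Motz}}
\newcommand{\DA}{\mathsf{DA}}
\newcommand{\SComp}{\mathsf{SComp}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Gen}{\mathfrak{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Alph}{\operatorname{Alph}}

\title{Operads from groups and the geometry of Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
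Giraudo's construction $\T$ turns a monoid into an operad of words. We show
that, for a group $G$, the presentations of the suboperads of $\T G$ are
governed by the geometry of $G$. Each Cayley graph gives a suboperad on its
lattice animals. This operad is finitely presented if and only if the induced
cycles of the graph have bounded length, quadratic if and only if the graph is
chordal, and Koszul if and only if the graph is strongly chordal. Moreover, a
finitely generated group $G$ is virtually free if and only if $\T G$ has a
finitely presented suboperad in which every word contains the unit and every
element of $G$ occurs. Such a suboperad can then be chosen Koszul. We also give
the dimensions and the presentations of five symmetric operads left open by
Giraudo.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An operad is a collection of operations, each with several inputs and one
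output, that can be plugged into one another and whose inputs can be permuted.
Two questions arise as soon as one is defined. The first is whether finitely
many relations between its generators imply all the others. The second is
whether it is Koszul~\cite{GK94,LV12}, which means that its relations are
quadratic and that all its higher syzygies are as simple as possible.
\smallskip

A large supply of operads in combinatorics comes from the construction $\T$ of
Giraudo~\cite{Gir15}. For a monoid $M$, the operad $\T M$ consists of the words
on $M$. A few short words generate suboperads on trees, Motzkin paths,
compositions, and other classical families. Their presentations as nonsymmetric
operads are found in~\cite{Gir15} one at a time, by rewriting, and all of them
are finite. That work leaves open the dimensions and presentations of the
corresponding symmetric operads. It also raises a broader question: what, in the
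monoid, decides whether a suboperad is finitely presented, quadratic, or Koszul?
\smallskip

In this paper, we show that for symmetric operads built from a group $G$ the
answer is geometric. Let $S$ be a finite subset of $G$ containing the unit and
closed under inversion. The words $(1,s)$, $s \in S$, generate an operad
$\An(G,S)$. Its elements are the words whose letters form a connected set
containing $1$ in the Cayley graph, that is, a lattice animal. Our first main
result, Theorem~\ref{thm:animals}, decides the three properties for all these
operads, over any field.
\begin{center}
\begin{tabular}{c|c}
The operad $\An(G,S)$ is & if and only if the Cayley graph \\ \hline\hline
finitely presented & has induced cycles of bounded length \\
quadratic & is chordal \\
Koszul & is strongly chordal
\end{tabular}
\end{center}
Our second main result, Theorem~\ref{thm:vfree}, allows generators of any arity.
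It concerns the suboperads in which every word contains the unit, as is the case
for all the operads of~\cite{Gir15} defined by a list of generators. The operad
$\T G$ has a finitely presented suboperad of this kind involving all of $G$ if
and only if $G$ is finitely generated and virtually free, and it then has a
Koszul one. If we only exclude nontrivial unary operations, finite
presentability still forces $G$ to be hyperbolic (Theorem~\ref{thm:hyp}). We do
not know whether it forces $G$ to be virtually free. These results are related
to three lines of earlier work.
\smallskip

The first is the theorem of Muller and Schupp~\cite{MS83}, which characterizes
virtually free groups by context-free languages. Many descriptions of these
groups by their Cayley graphs followed~\cite{Ant11,DW13}, and it is known that
each of them has a chordal Cayley graph~\cite[Theorem~5.13]{DW13}.
Theorem~\ref{thm:vfree} is an operadic counterpart of these results.
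\smallskip

The second comes from commutative algebra. LaClair, Mastroeni, McCullough, and
Peeva~\cite{LMMP24} proved that the graded M\"obius algebra of a graph is
quadratic exactly for chordal graphs and Koszul exactly for strongly chordal
ones, using an ordering of the edges related to the labelings of Tran and
Tsujie~\cite{TT23}. We find the same two classes, and we also compare edges by
weights. We know of no way to deduce one result from the other. The third line
concerns operads on graphs~\cite{AGKT19,Lys23} and the use of $\T$ to build
monomial orders~\cite{Dot19}. In the contractads of Lyskov~\cite{Lys23},
composition is based on contracting subgraphs, whereas ours takes unions inside
a fixed graph.
\smallskip

The paper has four sections. Section~\ref{sec:prelim} fixes the notation and
proves a convexity lemma for strongly chordal graphs. Section~\ref{sec:animals}
defines the operads on animals and classifies them. Section~\ref{sec:groups}
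deals with arbitrary generators and with virtually free groups.
Section~\ref{sec:examples} gives examples and solves the problem
of~\cite{Gir15} on symmetric operads.

\section{Words, syntax trees, and graphs} \label{sec:prelim}
Throughout, $G$ is a group with unit $1$, $\K$ is a field, and operads are
symmetric.

\subsection{Operads on words}

\subsubsection{The construction $\T$}
The operad $\T G$ of~\cite{Gir15} is given by $\T G(n) := G^n$ and
\begin{equation}
x \circ_i y := (x_1, \dots, x_{i-1}, x_i y_1, \dots, x_i y_m, x_{i+1}, \dots, x_n).
\end{equation}
Permutations act on the positions. We write $\Alph(x)$ for the set of letters
of $x$. A suboperad $\cP$ is
\begin{itemize}
\item {\em combinatorial} if every $\cP(n)$ is finite and $\cP(1) = \{(1)\}$;
\item {\em anchored} if each of its words contains the letter $1$;
\item {\em spanning} if each element of $G$ is a letter of one of its words.
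\end{itemize}
A finitely generated anchored suboperad is combinatorial. The {\em Hilbert
series} of $\cP$ is $\sum_n \#\cP(n)\, t^n/n!$.

\subsubsection{Syntax trees and presentations}
Let $\cP$ be combinatorial. A {\em syntax tree} of arity $n$ is a nonplanar
rooted tree with leaves labeled by $[n]$, an output edge above its root, and a
{\em value} in $G$ on every edge. The output edge has value $1$. Each node has at
least two inputs. If its output has value $a$ and its inputs have values
$b_1, \dots, b_m$, its {\em label} $(a^{-1}b_1, \dots, a^{-1}b_m)$ must lie in
$\cP$. The {\em evaluation} of the tree is the word of the values of its leaves.
If $\cP$ is anchored, then every node has an input with the same value as its
output. In that case the value of any edge is the value of a leaf below it.

Let $\Gen$ be a generating set of $\cP$, closed under permutations. A
{\em relation} is a pair of syntax trees labeled on $\Gen$ with the same
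evaluation. To {\em apply} it is to replace one tree by the other inside a larger
tree, which does not change the values outside the replaced part. A set of
relations {\em presents} $\cP$ if any two syntax trees on $\Gen$ with the same
evaluation are joined by a sequence of applications. Finite presentability does
not depend on the finite generating set. An operad generated in arity $2$ is
{\em quadratic} if its relations of arity $3$ present it.

\subsubsection{Bar complexes}
For $w \in \cP(n)$ with $n \geq 2$, let $B(w)$ be the $\K$-vector space spanned
by all syntax trees with evaluation $w$, graded by the number of nodes. Its
differential is the signed sum of the contractions of the internal edges. Here
and below, signs are obtained by orienting a tree by an ordering of its internal
edges. The sum of the $B(w)$ is the bar construction of the linearization of
$\cP$. An operad $\cP$ generated in arity $2$ is {\em Koszul} if, for all $n$ and
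all $w \in \cP(n)$, the homology of $B(w)$ is concentrated in degree $n-1$
(see~\cite{GK94,Fre04}).

\subsection{Strongly chordal graphs}

\subsubsection{Holes and suns}
We write $N[v]$ for the set formed by a vertex $v$ and its neighbors. A
{\em hole} is an induced cycle of length at least $4$. For $k \geq 3$, the
{\em $k$-sun} consists of a clique $a_1, \dots, a_k$ and of $k$ {\em ears}
$e_1, \dots, e_k$. The neighbors of $e_i$ are $a_i$ and $a_{i+1}$, with indices
modulo $k$. A graph is {\em chordal} if it has no hole, and {\em strongly
chordal} if in addition it has no induced sun.

Farber~\cite{Far83} proved that a finite graph is strongly chordal if and only if
its vertices have an ordering $v_1, \dots, v_m$ such that
\begin{equation} \label{eq:farber}
i < j, \quad k < l, \quad v_k, v_l \in N[v_i], \quad v_k \in N[v_j]
\qquad \text{imply} \qquad v_l \in N[v_j].
\end{equation}

\subsubsection{Convex hulls}
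The next lemma is a form of the description of maximal totally balanced
hypergraphs due to Anstee~\cite{Ans83} and Lehel~\cite{Leh85}. We prove the
version that we need.

\begin{Lemma} \label{lem:convex}
Let $V$ be the vertex set of a finite strongly chordal graph. There is a family
$\cC$ of nonempty subsets of $V$, closed under nonempty intersections, that
contains $V$, the singletons, and all sets $N[v]$, and has the following
property. Write $[X]$ for the smallest member of $\cC$ containing $X$. If
$\#X \geq 2$, then exactly one pair $\{p,q\} \subseteq V$ satisfies
$[p,q] = [X]$, and this pair lies in $X$.
\end{Lemma}
\begin{proof}
Take an ordering satisfying~\eqref{eq:farber} and set
$V_i := \{v_i, \dots, v_m\}$. By descending induction on $i$, we build such a
family $\cC_i$ on $V_i$ containing all the nonempty {\em traces}
$N[v] \cap V_i$, $v \in V$. The case $i = m$ is trivial.

By~\eqref{eq:farber}, the traces on $V_i$ that contain $v_i$ form a chain.
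Removing $v_i$ from them gives a chain in $\cC_{i+1} \cup \{\emptyset\}$. We claim
that it can be refined, within this family, to a chain
\begin{equation}
\emptyset = C_0 \subset C_1 \subset \dots \subset C_{m-i} = V_{i+1},
\qquad C_j = C_{j-1} \sqcup \{c_j\}.
\end{equation}
Indeed, let $Y \subsetneq X$ be in $\cC_{i+1} \cup \{\emptyset\}$ with
$\#X \geq 2$, and write $X = [p,q]$. One of $p$ and $q$, say $p$, is not in $Y$.
The hull of $X \setminus \{p\}$ is not $X$, since this set does not contain the
pair $\{p,q\}$. So $X \setminus \{p\}$ is in $\cC_{i+1}$, and the claim follows.

Let $\cC_i$ consist of $\cC_{i+1}$ and the sets $C_j \cup \{v_i\}$,
$0 \leq j \leq m-i$. This family is closed under nonempty intersections and
contains the required sets. The hulls of the subsets of $V_{i+1}$ are unchanged.
If $v_i \in X$ and $\#X \geq 2$, then $[X] = C_j \cup \{v_i\}$, where $j$ is the
largest index with $c_j \in X$. The only pair with this hull is $\{v_i, c_j\}$.
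\end{proof}

\section{Operads on animals} \label{sec:animals}
We now define the operads $\An(G,S)$. We first find their presentations, then
give a sufficient condition for Koszulness, and finally compute the obstructions.

\subsection{The construction}
Let $S$ be a finite subset of $G$ containing $1$. There is an {\em arc} from $u$
to $v$ when $u^{-1}v \in S \setminus \{1\}$. An {\em animal rooted at $\rho$} is
a finite set $W \ni \rho$ in which every element can be reached from $\rho$ by
arcs inside $W$. When $S = S^{-1}$, we say that $S$ is {\em symmetric} and regard
the arcs as the edges of the undirected Cayley graph $\Gamma(G,S)$.

Let $\An(G,S)$ be the suboperad of $\T G$ generated by the words $(1,s)$,
$s \in S$. We write $x \prec_s y$ for the operation $(1,s)$, and $x \cdot y$ for
the commutative operation $(1,1)$.

\begin{Proposition} \label{prop:words}
The elements of $\An(G,S)$ are the words whose alphabet is an animal rooted at
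$1$. Its Hilbert series is $\sum_W (e^t - 1)^{\#W}$, where $W$ runs over these
animals.
\end{Proposition}
\begin{proof}
When $1 \in \Alph(y)$, we have
$\Alph(x \circ_i y) = \Alph(x) \cup x_i \Alph(y)$. So these words form a
suboperad. Let $w$ be one of them, of length at least $2$. If a letter is
repeated, delete one copy of it. Otherwise, delete a letter farthest from $1$ in
the animal. In both cases the shorter word is of the same kind, and $w$ is
obtained from it by composing with a generator and permuting. The series follows
by counting the surjections from $[n]$ onto $W$.
\end{proof}

\subsection{Presentations}

\begin{Proposition} \label{prop:pres}
Let $S$ be symmetric and $h \geq 3$. The relations of arity at most $h$ between
its binary generators present $\An(G,S)$ if and only if $\Gamma(G,S)$ has no hole
of length greater than $h$.
\end{Proposition}
\begin{proof}
Suppose first that there is a hole of length $n > h$. By translation, we may
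assume that it contains $1$. Let $w$ list its vertices. In a binary syntax tree
for $w$, the two input values of a node form an edge of the hole. These edges
form a spanning tree of the hole, and each of its $n$ spanning trees arises in
this way. A relation of arity less than $n$ acts on a part of the syntax tree
whose input values form a proper connected subset of the hole. Such a subset has
only one spanning tree. So these relations preserve the spanning tree of the
hole, and they do not present the operad.

Suppose now that all holes have length at most $h$. Call two syntax trees
{\em congruent} if relations of arity at most $h$ join them. We show by induction
on $n$ that all binary syntax trees for a word $w$ of length $n$ are congruent.
We may assume that $n > h$. Let $H$ be the graph on $[n]$ in which distinct $i$
and $j$ are adjacent when $w_i^{-1}w_j \in S$. Two positions with the same letter
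have the same closed neighborhood, so they do not lie on a common hole. Hence the
holes of $H$ have length at most $h$.

Let $T$ be a spanning tree of $H$, rooted at a position $r$ with $w_r = 1$. For a
vertex $u$ with children $c_1, \dots, c_k$, set
\begin{equation} \label{eq:term}
t_u := (\cdots(x_u \prec t_{c_1}) \cdots) \prec t_{c_k},
\end{equation}
where the subscript of the $j$th operation is $w_u^{-1}w_{c_j}$. Then $t_r$ is a
syntax tree for $w$, and all binary syntax trees for $w$ arise in this way. The
relation
\begin{equation} \label{eq:nap}
(x \prec_s y) \prec_{s'} z = (x \prec_{s'} z) \prec_s y
\end{equation}
shows that the congruence class $[T,r]$ of $t_r$ does not depend on the order of
the children.

Assume that $v$ is a leaf of both $T$ and $T'$, with the same neighbor. Then
$[T,r] = [T',r]$. Indeed, if $v \neq r$, both classes are obtained by grafting one
generator on syntax trees for the same word of length $n-1$. If $v = r$, they are
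represented by $x_r \prec t$ and $x_r \prec t'$, where $t$ and $t'$ have the same
evaluation. In both cases the induction hypothesis applies.

Any two spanning trees are joined by a sequence of exchanges of one edge. So let
$T$ and $T'$ lie in a connected spanning subgraph with a single cycle $C$. If $C$
misses a vertex, this subgraph has a pendant edge, and $[T,r] = [T',r]$.
Otherwise $T = C - e$ and $T' = C - e'$, and $C$ has a chord $g$ because $n > h$.
If $e$ and $e'$ lie on different sides of $g$, the spanning tree $C + g - e - e'$
differs from each of $T$ and $T'$ by an exchange along a shorter cycle, and we
are done. If they lie on the same side, we pass through $C - e''$ with $e''$ on
the other side.

It remains to compare two roots $r$ and $r'$, both with letter $1$. The graph
$H - r'$ is connected, so we can choose $T$ in which $r'$ is a leaf and is the
first child of $r$. Since $x_r \cdot x_{r'} = x_{r'} \cdot x_r$, the resulting
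syntax tree also comes from a spanning tree rooted at $r'$.
\end{proof}

\subsection{A criterion for Koszulness}

\subsubsection{Local complexes}
Let $L \neq \emptyset$ and $E$ be finite sets, let some pairs of elements of $E$
be declared {\em bent}, and let $J \subseteq E$. A {\em local tree} is a rooted
tree with leaf set $L$ in which each node has at least one child and carries a
{\em mark}. The marks are disjoint, possibly empty, subsets of $E$ that cover
$E$, and no mark contains a bent pair. The {\em weight} of a node with $a$
children and mark $F$ is $a - 1 + \#F$. The weights add up to $\#L + \#E - 1$. We
consider two complexes.
\begin{itemize}
\item The complex $C(L,E)$ is spanned by the local trees in which all nodes have
positive weight. It is graded by the number of nodes. If $\#L = 1$ and
$E = \emptyset$, it is spanned by the tree with no node.
\item The complex $C(L,E,J)$ is spanned by the local trees with a root node whose
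mark avoids $J$, all other nodes having positive weight. It is graded by the
number of these other nodes.
\end{itemize}
The differential contracts an edge between two nodes and takes the union of their
marks. A contraction that violates the conditions gives zero.

\begin{Lemma} \label{lem:local}
The homology of $C(L,E)$ and of $C(L,E,J)$ is concentrated in degree
$\#L + \#E - 1$.
\end{Lemma}
\begin{proof}
Assume first that $\#L = 1$. This case amounts to Fr\"oberg's theorem on
quadratic monomial algebras~\cite{Fro75}, and we use the Koszul filtration
argument of~\cite{CTV01}. A basis element of $C(L,E,J)$ is a sequence of marks
$(F_0 | F_1 | \cdots | F_k)$, and $C(L,E) \simeq C(L,E,E)$. We use induction on
$\#E$, then on $\#J$. The case $E = \emptyset$ is clear. If $E \neq \emptyset$
and $J = \emptyset$, the complex is acyclic: a contracting homotopy sends
$(F_0 | \cdots)$ to $\pm(\emptyset | F_0 | \cdots)$ if $F_0 \neq \emptyset$, and
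to zero otherwise. For $c \in E \setminus J$, the sequences with $c \in F_0$ span
a subcomplex. This gives an exact sequence
\begin{equation}
0 \to C(L, E \setminus \{c\}, J') \to C(L,E,J) \to C(L,E,J \cup \{c\}) \to 0,
\end{equation}
where $J'$ consists of $J$ and the elements forming a bent pair with $c$. The
first two terms have homology only in degrees $\#E - 1$ and $\#E$ respectively.
So the third has homology only in degree $\#E$.

Now let $\#L \geq 2$ and fix $\ell \in L$. Call {\em spine} the set of nodes above
$\ell$, and filter by the total weight of the spine. This weight increases
exactly when a node outside the spine is merged into it. So the associated graded
complex keeps the contractions within the spine and those within the subtrees
hanging from it. It splits according to the leaf sets $L_1, \dots, L_p$ of these
subtrees, the unions $E_1, \dots, E_p$ of their marks, and the union $E_0$ of the
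marks on the spine. Record the $j$th subtree by a new symbol $j$, belonging to no
bent pair, in the mark of the node from which it hangs. For $C(L,E,J)$, the
summand is then
\begin{equation}
C(\{\ell\}, E_0 \sqcup [p], J \cap E_0) \otimes \bigotimes_{j=1}^p C(L_j, E_j).
\end{equation}
For $C(L,E)$, the first factor is $C(\{\ell\}, E_0 \sqcup [p])$ instead. By
induction on $\#L$, the homology of the summand lies in degree
$\#E_0 + p + \sum_j (\#L_j + \#E_j - 1) = \#L + \#E - 1$.
\end{proof}

\subsubsection{Straightenings}
Let $V \subseteq G$ be finite. Here $S$ need not be symmetric. A {\em tree over
$V$} is a finite rooted tree whose vertices have values in $V$, such that each
edge, directed away from the root, is sent to an arc. Its {\em profile} is the
pair formed by its set of values and the value of its root.

A {\em straightening} of $V$ consists of two things. The first is a positive
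integer length for each arc in $V$. The second is a rule that decides, from their
values and directions, whether two edges sharing a vertex are {\em bent}. A tree
with no bent pair is {\em straight}. We require the following.
\begin{enumerate}[label=(S\arabic*)]
\item A straight tree has distinct values and is determined by its profile.
\item If a tree is not straight, then some tree with the same profile has a
smaller total length.
\end{enumerate}
It follows that each animal $W \subseteq V$ rooted at $\rho$ has a unique
straight tree $T(W,\rho)$ of profile $(W,\rho)$, and that all other trees of this
profile are strictly longer.

\begin{Proposition} \label{prop:criterion}
Let $w \in \An(G,S)(n)$. If $\Alph(w)$ has a straightening, then the homology of
$B(w)$ is concentrated in degree $n-1$.
\end{Proposition}
\begin{proof}
Let $t$ be a syntax tree for $w$. All its values lie in $\Alph(w)$. To a node $x$
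with output value $\rho$ and set of input values $W$, we assign
$T_x := T(W,\rho)$. Filter $B(w)$ by the sum of the lengths of the $T_x$.

Consider an internal edge of $t$, from a node $x$ down to a node $y$. Glue the
root of $T_y$ to the vertex of $T_x$ with the same value. The resulting tree has
the profile of the node obtained by contracting this edge. So the contraction
lowers the total length, unless the glued tree is straight. In that case the
glued tree is the tree assigned to the new node. The associated graded complex
keeps only these last contractions.

Performing the gluing along all internal edges of $t$ gives a tree $\tau$ over
$\Alph(w)$. Each edge of $t$ is attached to a vertex of $\tau$, namely the one
with its value in the tree of an adjacent node. Let $L_u$ be the set of leaves of
$t$ attached to the vertex $u$. It is not empty, as one sees by following inputs
of the same value downwards. The graded differential preserves $\tau$ and the
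sets $L_u$, so the graded complex splits according to these data.

Fix $\tau$ and the $L_u$. Let $E_u$ be the set of edges of $\tau$ leaving $u$,
with its bent pairs. If $u$ is not the root, let $J_u \subseteq E_u$ consist of
the edges forming a bent pair with the edge entering $u$. We claim that the
summand is
\begin{equation} \label{eq:tensor}
C(L_o, E_o) \otimes \bigotimes_{u \neq o} C(L_u, E_u, J_u),
\end{equation}
where $o$ is the root of $\tau$.

Indeed, the nodes $x$ with $u \in T_x$, joined by the edges of $t$ attached to
$u$, form a rooted tree with leaf set $L_u$. Mark $x$ by the edges of $T_x$
leaving $u$. If $u \neq o$, the top node is the one whose tree contains the edge
entering $u$, so its mark avoids $J_u$. For every other node, and for all nodes
if $u = o$, the vertex $u$ is the root of $T_x$. Such a node has positive weight:
if its mark is empty, then all of its inputs are attached to $u$, and there are
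at least two. We thus obtain a basis element of~\eqref{eq:tensor}.

Conversely, start from a basis element of~\eqref{eq:tensor}. For each edge of
$\tau$, merge the node whose mark contains it with the root node of the local
tree at its lower end. Each node obtained in this way carries a subtree of $\tau$
with no bent pair. By (S1), this subtree is the straight tree of the values of
its inputs. We get a syntax tree for $w$, and the two constructions are inverse
to each other. The internal edges of $t$ are exactly those of the local trees.
Gluing at $u$ can create bent pairs only at $u$, so the differentials agree. This
proves the claim.

By Lemma~\ref{lem:local}, the homology of~\eqref{eq:tensor} lies in degree
$\sum_u (\#L_u + \#E_u - 1) = n - 1$. The filtration is finite, so the same holds
for $B(w)$.
\end{proof}

\begin{Lemma} \label{lem:straight}
Let $S$ be symmetric. If a finite set $V$ induces a strongly chordal subgraph of
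$\Gamma(G,S)$, then $V$ has a straightening.
\end{Lemma}
\begin{proof}
We use the hulls of Lemma~\ref{lem:convex}. Give the edge $xz$ the length
$\#[x,z]$. Two edges with values $xz$ and $zy$, meeting at the vertex of value
$z$, are declared bent unless $x \neq y$ and $z \in [x,y]$.

Let $x_0, \dots, x_k$ be the values along a path of a straight tree, with
$k \geq 1$, and let $X$ be their set. For $0 < i < k$, we have
$x_i \in [x_{i-1},x_{i+1}]$, so $[X] = [X \setminus \{x_i\}]$. Hence the unique
pair with hull $[X]$ avoids all inner values, and it must be $\{x_0,x_k\}$. Thus
the values of the tree are distinct, and the path lies in $[x_0,x_k]$.

Let $W$ be the set of values of this tree. If $p, q \in W$ are not adjacent in
the tree, then $[p,q]$ contains a third element of $W$. If they are adjacent and
$z$ is a third element, then one of them, say $q$, lies on the path from the
other to $z$, so that $[p,q] \subseteq [p,z]$. These two hulls are distinct, so
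$z \notin [p,q]$. Therefore $W$ determines the tree, which proves (S1).

Consider now a bent pair with values $xz$ and $zy$. If $x = y$, identifying the
two edges gives a shorter tree with the same profile. Otherwise $z \notin [x,y]$,
so the pair with hull $[x,y,z]$ is, up to symmetry, $\{x,z\}$. Then
$[x,y] \subsetneq [x,z] \subseteq N[x]$. So $xy$ is an edge, and it is shorter
than $xz$. Replacing the edge $xz$ by $xy$ gives a shorter tree with the same
profile. This proves (S2).
\end{proof}

\subsection{Obstructions to Koszulness}

\subsubsection{Cascades}
Let $H$ be a finite connected loopless multigraph with a root $\rho$. A
{\em cascade} is an acyclic orientation of a spanning subgraph of $H$ whose only
source is $\rho$. A cascade selects a nonempty set of entering edges at each
vertex $v \neq \rho$. It is therefore a cell in a product of simplices, one for
each such $v$. The cascades form a subcomplex of this product, and we denote its
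cellular chain complex by $\cD(H,\rho)$. A cascade with $a$ arcs on $m$ vertices
has dimension $a - m + 1$.

\begin{Lemma} \label{lem:cascade}
The complex $\cD(H,\rho)$ has the homology of a point.
\end{Lemma}
\begin{proof}
This is clear if $H$ has one vertex. Otherwise, choose an edge $e$ from $\rho$ to
a vertex $v$. The cascades in which $e$ is the only arc entering $v$ form a
subcomplex. It is isomorphic to $\cD(H/e,\rho)$, where loops are discarded. In
all other cascades, $e$ can be freely added or removed, so the quotient is
acyclic. We conclude by induction.
\end{proof}

Let $\cD^2(H,\rho)$ be the quotient of $\cD(H,\rho)$ by the cascades whose
underlying graph has a cut vertex. It is a directed analogue of the complexes of
$2$-connected graphs of~\cite{BBLSW99}.

\begin{Proposition} \label{prop:twoconn}
Let $S$ be symmetric, and let $w \in \An(G,S)$ have $n \geq 4$ letters, all
distinct. Let $H$ be the subgraph induced on $\Alph(w)$, and assume that $1$ has
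two neighbors in $H$. Then $H_k(B(w)) \simeq H_{k-1}(\cD^2(H,1))$ for all $k$.
\end{Proposition}
\begin{proof}
In a syntax tree for $w$, the inputs of a node have distinct values. Let
$\widetilde B$ be spanned by the syntax trees for $w$ in which each node also
carries a cascade on its input values, rooted at its output value. The degree is
the number of nodes plus the sum of the dimensions of the cascades. The
differential is the sum of the cellular differentials and of the contractions. A
contraction takes the union of two cascades, which is the product of the two
cells. The augmentations give a chain map $\widetilde B \to B(w)$. Filtering by
the number of nodes and using Lemma~\ref{lem:cascade}, we see that it is a
quasi-isomorphism.

The union of the cascades of a basis element is a cascade $D$ of $(H,1)$. Say
that a set $X \subsetneq \Alph(w)$ {\em hangs} at $u \in X$ if
$X \setminus \{u\}$ is a nonempty union of components of $D - u$ that do not
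contain $1$. The letters below an internal edge of value $u$ form a set hanging
at $u$. Conversely, a family of hanging sets, any two of them nested or disjoint,
determines a tree, and $D$ restricts to a cascade at each of its nodes. So the
basis of $\widetilde B$ consists of the pairs formed by $D$ and such a family. A
contraction removes one set from the family.

Suppose that $D$ has a cut vertex $u \neq 1$, and let $X_u$ be the largest set
hanging at $u$. Let $X$ hang at $u'$. If $u' \in X_u$, then $X \subseteq X_u$.
Otherwise $X_u$ lies in one component of $D - u'$, so it is contained in $X$ or
disjoint from it. Thus $X_u$ can be freely added to or removed from any family,
and the complex of the families for this fixed $D$ is acyclic.

If $1$ is a cut vertex of $D$, then so is one of its two neighbors, because
$n \geq 4$. So the previous argument applies to every $D$ with a cut vertex. The
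corresponding basis elements span a subcomplex of $\widetilde B$, which is
acyclic, as one sees by filtering by the number of arcs. If $D$ has no cut
vertex, it has no hanging set, and the tree has one node. Hence the quotient is
$\cD^2(H,1)$ shifted by one.
\end{proof}

\subsubsection{Holes and suns}

\begin{Proposition} \label{prop:obstruction}
Let $S$ be symmetric, and let $w$ list the vertices of an induced subgraph $H$ of
$\Gamma(G,S)$.
\begin{enumerate}[label=({\it\roman*})]
\item If $H$ is a hole of length $n$ containing $1$, then
$H_2(B(w)) \simeq \K^{n-1}$.
\item If $H$ is a $k$-sun having $1$ as an ear, then $H_{k+1}(B(w)) \simeq \K$.
\end{enumerate}
\end{Proposition}
\begin{proof}
We apply Proposition~\ref{prop:twoconn}. A cascade of a hole with no cut vertex
uses all edges and is determined by its sink. There are $n-1$ of them, all of
dimension $1$. This proves ({\it i}).

For ({\it ii}), let $e_k = 1$ and $A := \{a_1, \dots, a_k\}$. A cascade has no cut
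vertex if and only if it uses both edges at every ear, since these edges form a
Hamiltonian cycle. So $\cD^2(H,1)$ splits according to their orientations. If an
ear lies on a directed path between its two neighbors, the arc parallel to this
path can be freely added or removed, and the summand is acyclic.

In the only other summand, $e_1, \dots, e_{k-1}$ are sinks. Deleting them lowers
dimensions by $k-1$. It identifies this summand with the quotient $Q$ of
$\cD(A \cup \{1\},1)$ spanned by the cascades using both edges at $1$. We have an
exact sequence
\begin{equation}
0 \to \cD(A,a_1) \oplus \cD(A,a_k) \to \cD(A \cup \{1\},1) \to Q \to 0.
\end{equation}
By Lemma~\ref{lem:cascade}, $H_1(Q) \simeq \K$. Hence $H_k(\cD^2(H,1)) \simeq \K$.
\end{proof}

\subsection{The classification}

\begin{Theorem} \label{thm:animals}
Let $G$ be a group, $S$ a finite symmetric subset of $G$ containing $1$, and $\K$
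any field. The operad $\An(G,S)$ is
\begin{enumerate}[label=({\it\roman*})]
\item finitely presented if and only if the holes of $\Gamma(G,S)$ have bounded
length;
\item quadratic if and only if $\Gamma(G,S)$ is chordal;
\item Koszul over $\K$ if and only if $\Gamma(G,S)$ is strongly chordal.
\end{enumerate}
\end{Theorem}
\begin{proof}
Proposition~\ref{prop:pres} gives ({\it i}) and ({\it ii}). If the graph is
strongly chordal, the operad is Koszul by Lemma~\ref{lem:straight} and
Proposition~\ref{prop:criterion}. Otherwise, the graph contains a hole or an
induced sun, which we translate so that Proposition~\ref{prop:obstruction}
applies. A hole of length $n$ gives homology in degree $2 < n-1$. A $k$-sun gives
homology in arity $2k$ and degree $k + 1 < 2k - 1$. In both cases the operad is
not Koszul.
\end{proof}

\section{Finite presentations and the geometry of groups} \label{sec:groups}
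We now allow arbitrary generators. The idea is to walk around a closed path in
$G$ and to exchange two leaves with the same value. A finite set of relations can
perform this exchange only if the path encloses no large empty region.

\subsection{Closed paths}

\subsubsection{The word of a closed path}
Let $\cP$ be a finitely presented spanning combinatorial suboperad of $\T G$,
with $G$ nontrivial. Fix a finite generating set $\Gen$ and a finite presentation
whose trees have at most $k \geq 1$ nodes. The set $\Sigma$ of the letters of the
generators generates $G$ as a monoid. We work in the Cayley graph of
$\Sigma \cup \Sigma^{-1}$, with its distance $d$.

For any product $s_1 \cdots s_m$ of elements of $\Sigma$, there is a {\em comb}: a
syntax tree on $\Gen$ whose $m$ nodes lie on a path with values
$1, s_1, s_1s_2, \dots, s_1 \cdots s_m$. Choose $g \in \Gen$ and graft a comb for
$g_1^{-1}g_2$ on its first input. We get a syntax tree $t_0$ with two leaves $i$
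and $j$ of the same value. Fix $\lambda \geq 1$ such that the values of $t_0$ are
at mutual distance at most $\lambda$, and such that each element of $\Sigma^{-1}$
is a product of at most $\lambda$ elements of $\Sigma$.

Let $\gamma$ be a closed path formed by a geodesic $\sigma$ from $x$ to $y$ and a
path $\sigma'$ from $y$ to $x$. After a translation, $x$ is the value of the leaf
$j$. Write each step of $\gamma$ as a product of at most $\lambda$ elements of
$\Sigma$, graft the resulting comb on the leaf $j$, and give the name $j$ to the
last leaf of its path. We obtain a syntax tree $t_\gamma$, with evaluation
$w_\gamma$. All its values lie within $\lambda + 1$ of $\gamma$, and its leaves
$i$ and $j$ both have value $x$.

\subsubsection{An invariant of syntax trees}

\begin{Lemma} \label{lem:loop}
Let $R \geq \lambda + 1$. Assume that all values of all syntax trees on $\Gen$
with evaluation $w_\gamma$ lie within $R$ of $\gamma$. Then every vertex of
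$\sigma$ lies within $3R + k + 1$ of $\sigma'$.
\end{Lemma}
\begin{proof}
Suppose that a vertex $m$ of $\sigma$ is farther from $\sigma'$, and set
$r := 2R + 1$. Define $\varphi : G \to \Z/2\Z$ by $\varphi(u) = 1$ if and only if
$d(x,u) < d(x,m)$. For $d(u,v) \leq 1$, set
\begin{equation}
\kappa(u,v) :=
\begin{cases}
\varphi(u) + \varphi(v) & \text{if $u$ or $v$ is within $r$ of $m$,} \\
0 & \text{otherwise.}
\end{cases}
\end{equation}
If $u$ is within $R$ of $\sigma'$, then $\kappa(u,v) = 0$. If $u$ is within $R$ of
$\sigma$, then $\kappa(u,v) = \varphi(u) + \varphi(v)$. Indeed,
$\varphi(u) \neq \varphi(v)$ gives $|d(x,u) - d(x,m)| \leq 1$, and then
$d(u,m) \leq r$ because $\sigma$ is a geodesic.

The sum of $\kappa$ vanishes along any closed walk of length at most $2k$ that
stays within $R$ of $\gamma$. This is clear if the walk does not come within $r$
of $m$. If it does, it stays within $r + k$ of $m$, hence at distance more than
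$R$ from $\sigma'$. It then stays within $R$ of $\sigma$, and the sum telescopes.

For a syntax tree $t$ on $\Gen$ with evaluation $w_\gamma$, let $c(t)$ be the sum
of $\kappa$ along the values met from the output to the leaf $j$. Applying a
relation replaces at most $k$ consecutive steps of this walk by at most $k$ steps
with the same ends. So it preserves $c(t)$.

In $t_\gamma$, the part of the walk that follows $\sigma$ contributes
$\varphi(x) + \varphi(y) = 1$. The rest stays within $R$ of $\sigma'$ and
contributes $0$. Now exchange the labels $i$ and $j$. The evaluation is
unchanged, but the walk to $j$ now lies in $t_0$, so $c$ takes the value $0$. This
contradicts the fact that the relations present $\cP$.
\end{proof}

\subsection{Hyperbolic and virtually free groups}

\begin{Theorem} \label{thm:hyp}
If $\T G$ has a finitely presented spanning combinatorial suboperad, then $G$ is
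finitely generated and hyperbolic.
\end{Theorem}
\begin{proof}
Let $\gamma$ be a geodesic triangle and $\sigma$ one of its sides. A geodesic has
at most $2r+1$ vertices in a ball of radius $r$. Each step of $\gamma$ gives a
bounded number of leaves of $t_\gamma$, with values at bounded distance from it.
Hence there is a constant $c$, independent of $\gamma$, such that any ball of
radius $r$ contains at most $c(r+1)$ letters of $w_\gamma$, counted with
multiplicity.

Let $t$ be any syntax tree on $\Gen$ for $w_\gamma$. For an edge of $t$, consider
the least number of nodes on a path from it down to a leaf. Let $D$ be the maximum
of these numbers, attained at an edge $e$. Every node has at least two inputs, so
there are at least $2^D$ edges $D$ levels below $e$. Each has a leaf at most $D$
levels below it. These leaves are distinct, and their values are within $2D$ of
the value of $e$. Hence $2^D \leq c(2D+1)$, so $D \leq D_0$ for a constant $D_0$.

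Therefore Lemma~\ref{lem:loop} applies with $R := D_0 + \lambda + 1$. Each side of
each geodesic triangle lies within a fixed distance of the two other sides, which
means that $G$ is hyperbolic.
\end{proof}

We use three known facts in the next proof.
\begin{itemize}
\item A finitely generated virtually free group acts on a locally finite tree
with finite vertex stabilizers~\cite{KPS73}.
\item A geodesic metric space is quasi-isometric to a tree if, for some constant
$\Delta$, any two points have a midpoint lying within $\Delta$ of every path
between them~\cite[Theorem~4.6]{Man05}.
\item A finitely generated group quasi-isometric to a tree is virtually free
(see~\cite{Ant11}).
\end{itemize}

\begin{Theorem} \label{thm:vfree}
For a group $G$, the following are equivalent:
\begin{enumerate}[label=({\it\roman*})]
\item $G$ is finitely generated and virtually free;
\item $\T G$ has a finitely presented anchored spanning suboperad;
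\item $G$ has a finite symmetric generating set $S \ni 1$ such that $\An(G,S)$ is
quadratic and Koszul over every field.
\end{enumerate}
\end{Theorem}
\begin{proof}
Clearly ({\it iii}) implies ({\it ii}). Assume ({\it ii}), with $G$ nontrivial.
Since the suboperad is anchored, every value of a syntax tree for $w_\gamma$ is a
letter of $w_\gamma$. So Lemma~\ref{lem:loop} applies to every $\gamma$, with
$R := \lambda + 1$. Thus every vertex of a geodesic lies within a fixed distance
of any path with the same ends. By the last two facts, ({\it i}) holds.

Assume ({\it i}), and let $G$ act on a tree as in the first fact. Choose a vertex
$o$, let $\delta(u,v)$ be the distance between $uo$ and $vo$, and set
$|u| := \delta(1,u)$. The set $S := \{s : |s| \leq k\}$ is finite and symmetric,
and it generates $G$ when $k$ is large. We have $v \in N[u]$ if and only if
$\delta(u,v) \leq k$. We check that $\Gamma(G,S)$ is strongly chordal, which is
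essentially the known result on powers of trees (see~\cite{Lub87}).

Order a finite subset of $G$ so that $|\cdot|$ is nonincreasing. Suppose that
$|z| \leq |v|$, $|b| \leq |a|$, $a, b \in N[v]$, and $a \in N[z]$. The four-point
inequality for trees, used twice, gives
\begin{gather}
\delta(a,b) + |v| \leq \max\{\delta(a,v) + |b|,\ \delta(b,v) + |a|\} \leq k + |a|, \\
\delta(b,z) + |a| \leq \max\{\delta(a,z) + |b|,\ \delta(a,b) + |z|\} \leq k + |a|.
\end{gather}
So $b \in N[z]$, which is~\eqref{eq:farber}. Theorem~\ref{thm:animals} now gives
({\it iii}).
\end{proof}

\section{Examples} \label{sec:examples}

\subsection{Operads from abelian groups and free groups}

\subsubsection{Polyominoes}
Let $S$ consist of $0$ and the four unit vectors of $\Z^2$. The Hilbert series of
$\An(\Z^2,S)$ is $\sum_n n\,a_n (e^t-1)^n$, where $a_n$ counts the polyominoes
with $n$ cells up to translation. This operad is not finitely presented. By
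Theorem~\ref{thm:hyp}, neither is any other spanning combinatorial suboperad of
$\T\Z^2$.

For a virtually free group, the answer depends on $S$. The operad
$\An(\Z,\{-k, \dots, k\})$ is Koszul, by the proof of Theorem~\ref{thm:vfree}. On
the other hand, $\An(\Z,\{0, \pm1, \pm10\})$ is not finitely presented. Indeed, for
$m \geq 2$, the multiples of $5$ in $[0,10m+5]$, together with the integers of
$[1,4]$ and of $[10m+1,10m+4]$, form a hole.

\subsubsection{Quadratic operads that are not Koszul}

\begin{Proposition}
For each $k \geq 3$, there is a free group $F$ and a quadratic operad $\An(F,S)$
whose bar homology is concentrated in degree $n-1$ in every arity $n < 2k$, but
not in arity $2k$.
\end{Proposition}
\begin{proof}
Let $H$ be the $k$-sun and $o$ one of its vertices. Let $F$ be free on symbols
$x_u$, $u \neq o$, and set $x_o := 1$. Let $S$ consist of $1$ and the
$x_u^{-1}x_v$ with $u$ and $v$ adjacent. Then $\Gamma(F,S)$ is the union of the
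copies $\{gx_u : u \in H\}$ of $H$, $g \in F$. The incidence graph between the
elements of $F$ and these copies is a tree: it is the universal cover of a graph
with two vertices joined by $2k$ edges. So every cycle lies in one copy. Since $H$
is chordal and contains no smaller induced sun, $\Gamma(F,S)$ is chordal, and its
induced subgraphs with fewer than $2k$ vertices are strongly chordal. Now apply
Lemma~\ref{lem:straight} and Propositions~\ref{prop:pres}, \ref{prop:criterion},
and~\ref{prop:obstruction}.
\end{proof}

\subsection{The symmetric versions of Giraudo's operads}
The concluding remarks of~\cite{Gir15} ask for the elements and the presentations
of the five symmetric operads of Table~\ref{tab:sym}, and predict their dimensions
from computer experiments. We use additive notation and write $\prec$ for
$\prec_1$. The operation $x \cdot y = x \prec_0 y$ is always commutative.

\begin{table}[ht]
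\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c}
Operad & Group & Generators & Hilbert series & First dimensions \\ \hline\hline
$\PRT$ & $\Z$ & $01$ & $t/(1-q)$ & $1, 2, 9, 52, 375$ \\
$\FCat{k}$ & $\Z$ & $00, \dots, 0k$ & $q/(1-kq)$ & $1, 5, 37, 365$ for $k=2$ \\
$\Motz$ & $\Z$ & $00, 010$ & $q/(1+t-q)$ & $1, 1, 4, 11, 56$ \\ \hline
$\DA$ & $\Z/3\Z$ & $00, 01$ & $q + q^2 + q^3$ & $1, 3, 13, 51, 181$ \\
$\SComp$ & $\Z/3\Z$ & $00, 01, 02$ & $q(1+q)^2$ & $1, 5, 19, 65, 211$
\end{tabular}
\medskip
\caption{Five symmetric operads, with $q := e^t - 1$.}
\label{tab:sym}
\end{table}

\subsubsection{Three operads on animals}
The operads $\FCat{k}$, $\DA$, and $\SComp$ are of the form $\An(G,S)$. So
Proposition~\ref{prop:words} gives their elements and their Hilbert series.

\begin{Proposition}
The operads $\FCat{k}$ and $\SComp$ are Koszul. They are presented
by~\eqref{eq:nap} and
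\begin{equation} \label{eq:fcat}
(x \prec_i y) \prec_{i+j} z = x \prec_i (y \prec_j z),
\end{equation}
where $i, j \geq 0$ and $i + j \leq k$ for $\FCat{k}$, and $i, j \in \Z/3\Z$ for
$\SComp$. The operad $\DA$ is presented by the relations of $\FCat{1}$ and
\begin{equation} \label{eq:da}
x \prec (y \prec (z \prec u)) = (x \prec (y \prec z)) \cdot u.
\end{equation}
\end{Proposition}
\begin{proof}
The Cayley graph of $\SComp$ is complete, so Theorem~\ref{thm:animals} applies.
For $\FCat{k}$, give the arc from $u$ to $v$ the length $v - u$, and call two
edges bent when they leave the same vertex. Straight trees are increasing paths,
so (S1) holds. Given two edges from $u$ to values $v \leq z$, we identify them if
$v = z$, and otherwise reattach $z$ to $v$. So (S2) holds, and
Proposition~\ref{prop:criterion} applies.

All the stated relations hold. Modulo~\eqref{eq:nap}, we encode syntax trees by
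rooted trees on the positions, as in~\eqref{eq:term}. Relation~\eqref{eq:fcat}
moves a vertex from its parent to one of its siblings. In $\SComp$, the inverse
moves turn any tree into a star, and commutativity lets us change its center to
any position with letter $0$. In $\FCat{k}$, the moves turn any tree into a path.
This path can be written $X_0 \prec_{i_1} (X_1 \prec_{i_2} (\cdots X_m))$, where
the $i_j$ are positive and the $X_j$ are commutative and associative products of
variables. This expression is determined by the word.

For $\DA$, we first reach this form in $\FCat{1}$. If $m \geq 3$,
applying~\eqref{eq:da} at the root lowers the largest letter of the corresponding
word of $\FCat{1}$. So we may assume that $m \leq 2$, and the expression is then
determined by the word modulo $3$.
\end{proof}

\subsubsection{The two remaining operads}

\begin{Proposition}
The elements of $\PRT$ are the words whose alphabet is an interval $[0,m]$ and in
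which $0$ occurs once. This operad is presented by~\eqref{eq:nap} and
\begin{equation} \label{eq:prt}
(x \prec y) \prec (z \prec u) = (x \prec z) \prec (y \prec u).
\end{equation}
\end{Proposition}
\begin{proof}
Relation~\eqref{eq:nap} is the one of the operad $\mathsf{NAP}$~\cite{Liv06}.
Modulo this relation, syntax trees are rooted trees on the positions, and the
letters are the depths. This gives the words. Relation~\eqref{eq:prt} moves a
child of a vertex to a sibling of that vertex. Working down from the root, we can
thus attach all vertices of depth $j+1$ to the smallest vertex of depth $j$. The
resulting tree is determined by the word.
\end{proof}

\begin{Proposition}
The elements of $\Motz$ are the words whose alphabet is an interval $[0,m]$ and in
which each letter smaller than $m$ occurs at least twice. Write
$\langle x,y,z \rangle = \langle z,y,x \rangle$ for the generator $010$. This
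operad is presented by the associativity of the product and
\begin{equation}
\langle x,y,z \rangle \cdot u = \langle x \cdot u, y, z \rangle,
\qquad
\langle \langle x,y,z \rangle, u, v \rangle = \langle x \cdot z, y \cdot u, v \rangle.
\end{equation}
\end{Proposition}
\begin{proof}
Both relations hold. If a term contains a bracket with output value $0$, the first
relation brings such a bracket to the root. If it contains a second one, the first
relation and the symmetry of the bracket bring such a bracket to the first input
of the root. The second relation then removes one bracket. So every term equals
either a product of variables or a term $\langle X,Y,Z \rangle$ in which $X$ and
$Z$ are products of variables.

The first relation and the symmetry also allow us to redistribute the variables
arbitrarily between $X$ and $Z$. These variables are the positions of the letter
$0$, and there are at least two of them. The word of $Y$ is obtained by deleting
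these positions and lowering the other letters by $1$. By induction on the arity,
we get both the description of the words and the fact that the word determines the
term modulo the relations.
\end{proof}

The Hilbert series of $\PRT$ and $\Motz$ in Table~\ref{tab:sym} follow by viewing
a word as the sequence of the sets of positions of its letters.

\section*{Concluding remarks}
For the operads on the animals of an undirected Cayley graph, finite
presentability, quadraticity, and Koszulness are now described by three classical
properties of graphs. Three questions remain.
\smallskip

The first is the gap between Theorems~\ref{thm:hyp} and~\ref{thm:vfree}. When the
generators do not contain the unit, the values inside a syntax tree can lie far
from all its leaves, and our argument only gives hyperbolicity. We do not know
whether a surface group of genus at least $2$ admits a finitely presented spanning
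combinatorial suboperad.
\smallskip

The second concerns sets $S$ that are not symmetric.
Proposition~\ref{prop:criterion} still applies to them, as the example of
$\FCat{k}$ shows, but we have no list of obstructions to replace holes and suns.
\smallskip

The third is to describe the Koszul duals of the operads of
Theorem~\ref{thm:vfree}. The complexes~\eqref{eq:tensor} express their components
through trees over $G$, and it would be useful to turn this into explicit bases.

\begin{thebibliography}{BBLSW99}

\bibitem[AGKT19]{AGKT19} J.-C. Aval, S. Giraudo, T. Karaboghossian, and A. Tanasa.
Operads on graphs: extending the pre-Lie operad and general construction.
arXiv:1912.06563.

\bibitem[Ans83]{Ans83} R. P. Anstee. Hypergraphs with no special cycles.
{\em Combinatorica}, 3:141--146, 1983.

\bibitem[Ant11]{Ant11} Y. Antol\'in. On Cayley graphs of virtually free groups.
{\em Groups Complex. Cryptol.}, 3:301--327, 2011.

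\bibitem[BBLSW99]{BBLSW99} E. Babson, A. Bj\"orner, S. Linusson, J. Shareshian, and
V. Welker. Complexes of not $i$-connected graphs. {\em Topology}, 38:271--299, 1999.

\bibitem[CTV01]{CTV01} A. Conca, N. V. Trung, and G. Valla. Koszul property for
points in projective spaces. {\em Math. Scand.}, 89:201--216, 2001.

\bibitem[DW13]{DW13} V. Diekert and A. Wei{\ss}. Context-free groups and
Bass--Serre theory. arXiv:1307.8297.

\bibitem[Dot19]{Dot19} V. Dotsenko. Word operads and admissible orderings.
arXiv:1907.03992.

\bibitem[Far83]{Far83} M. Farber. Characterizations of strongly chordal graphs.
{\em Discrete Math.}, 43:173--189, 1983.

\bibitem[Fre04]{Fre04} B. Fresse. Koszul duality of operads and homology of
partition posets. {\em Contemp. Math.}, 346:115--215, 2004.

\bibitem[Fr\"o75]{Fro75} R. Fr\"oberg. Determination of a class of Poincar\'e
series. {\em Math. Scand.}, 37:29--39, 1975.

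\bibitem[GK94]{GK94} V. Ginzburg and M. Kapranov. Koszul duality for operads.
{\em Duke Math. J.}, 76:203--272, 1994.

\bibitem[Gir15]{Gir15} S. Giraudo. Combinatorial operads from monoids.
{\em J. Algebraic Combin.}, 41:493--538, 2015.

\bibitem[KPS73]{KPS73} A. Karrass, A. Pietrowski, and D. Solitar. Finite and
infinite cyclic extensions of free groups. {\em J. Austral. Math. Soc.},
16:458--466, 1973.

\bibitem[LMMP24]{LMMP24} A. LaClair, M. Mastroeni, J. McCullough, and I. Peeva.
Koszul graded M\"obius algebras and strongly chordal graphs. arXiv:2412.18499.

\bibitem[Leh85]{Leh85} J. Lehel. A characterization of totally balanced
hypergraphs. {\em Discrete Math.}, 57:59--65, 1985.

\bibitem[Liv06]{Liv06} M. Livernet. A rigidity theorem for pre-Lie algebras.
{\em J. Pure Appl. Algebra}, 207:1--18, 2006.

\bibitem[LV12]{LV12} J.-L. Loday and B. Vallette. {\em Algebraic Operads}.
Springer, 2012.

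\bibitem[Lub87]{Lub87} A. Lubiw. Doubly lexical orderings of matrices.
{\em SIAM J. Comput.}, 16:854--879, 1987.

\bibitem[Lys23]{Lys23} D. Lyskov. A generalization of operads based on subgraph
contractions. arXiv:2305.08256.

\bibitem[Man05]{Man05} J. F. Manning. Geometry of pseudocharacters.
{\em Geom. Topol.}, 9:1147--1185, 2005.

\bibitem[MS83]{MS83} D. E. Muller and P. E. Schupp. Groups, the theory of ends, and
context-free languages. {\em J. Comput. System Sci.}, 26:295--310, 1983.

\bibitem[TT23]{TT23} T. N. Tran and S. Tsujie. MAT-free graphic arrangements and a
characterization of strongly chordal graphs by edge-labeling.
{\em Algebr. Comb.}, 6:1447--1467, 2023.

\end{thebibliography}

\end{document}
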